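\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\bm}{\mathbf m}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

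\begin{document}

\title[Wigner-type Matrices with an Arbitrary Variance Profile]{Local Laws and Optimal Rigidity for Wigner-type Matrices with an Arbitrary Variance Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B20; Secondary 05C80, 46L54}
\keywords{graphon; local law; eigenvalue rigidity; quadratic vector equation; Wigner-type matrix}

\begin{abstract}
We show that, away from the origin, local laws for Wigner-type matrices need no structural assumption on the variance profile. For entries that are bi-Lipschitz images of Gaussians and have bounded variances, the eigenvalue counting function is within $O(\log n)$ of its deterministic prediction. This is optimal already for the GUE. The same bound holds for every centered Gaussian Hermitian matrix whose covariance operator has norm $O(1/n)$. For arbitrary bounded entries we prove a local law on all scales $\omega(\log n/n)$. We also show that the limiting spectral distribution of every bounded graphon has a locally $1/3$-H\"older density on $\R\setminus\{0\}$, with a universal constant. Applications include sparse $W$-random graphs and random Gram matrices.
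\end{abstract}

\maketitle

\section{Introduction}

\subsection{Global and Local Eigenvalue Statistics}
A global law gives the proportion of the eigenvalues of an $n\times n$ random matrix that lie in a fixed interval. A local law does the same for intervals that shrink with $n$, ideally almost to the eigenvalue spacing. The strongest statement of this kind is rigidity, which says that the number of eigenvalues below a given energy is almost deterministic. For generalized Wigner matrices it is due to Erd\H os, Yau and Yin \cite{EYY}. For the GUE the largest deviation of the counting function has order exactly $\log n$ \cite{CFLW}; see \cite{BLZ} for Wigner matrices.

\subsection{Wigner-type Matrices and Graphons}
A Wigner-type matrix has independent centered entries whose variances $s_{ij}$ depend on the position. Its global law was found under regularity conditions in \cite{Shl,AZ}. Zhu \cite{Zhu} viewed a bounded variance profile as a graphon and proved that convergence of the homomorphism densities of trees suffices. No continuity, positivity or connectivity of the profile is needed.

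The local theory asks for much more. The local law and rigidity of Ajanki, Erd\H os and Kr\"uger \cite{AEKuni} assume that a fixed power of $(s_{ij}/n)$ has all entries at least $c/n$, and that the solution of the quadratic vector equation is bounded in every coordinate. Hypotheses of the same kind underlie the $1/3$-H\"older regularity of the density \cite{AEKqve} and the optimal law at cusps \cite{EKS}. The results of \cite{EKYY} allow many vanishing variances, but need constant row sums.

Such hypotheses serve to invert the linearization of the quadratic vector equation. They are not properties of the limiting graphon, since changing $o(n)$ rows can destroy them. For a general profile the solution may be unbounded, and the matrix may consist of many weakly coupled parts, each with its own edges, cusps and outliers. This leaves a basic question: on which scales, and with what precision, does the graphon law hold when nothing is assumed about the profile?

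\subsection{Random Graphs, Gram Matrices and Correlated Entries}
Related models have similar restrictions. For entries bounded by $K$, a local law on the scale $K^2\log n/n$ was proved for Wigner matrices in \cite{VW}, and for variances bounded above and below in \cite{DZ}. The latter covers sparse random graphs with comparable edge probabilities. The local law for Gram matrices in \cite{AEKgram} assumes primitivity. For correlated entries, \cite{AEKmde,EHR} require a lower bound on the covariance, as well as decay of correlations. Bandeira, Boedihardjo and van Handel \cite{BBvH} treat Gaussian matrices with arbitrary covariance, but for a covariance of norm $1/n$ their resolvent estimate stops at the scale $n^{-1/5}$.

\subsection{Contributions of this Paper}
We remove the structural assumptions at all nonzero energies. Let $s_*=\max s_{ij}$.

Our main result, Theorem \ref{rigid}, bounds the deviation of the eigenvalue counting function at energy $E$ by
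\[
C\,(1+s_*/E^2)\log n
\]
for \emph{every} variance profile, when the entries are bi-Lipschitz images of Gaussians. The constant does not depend on the profile, and the bound covers the bulk, edges, cusps and outliers at once. Neither $\log n$ nor $s_*/E^2$ can be dropped. Theorem \ref{gauss} is an analogue for centered Gaussian matrices with arbitrary correlations. To our knowledge both results are new even for Gaussian entries and with $n^{\varepsilon}$ in place of $\log n$.

Theorem \ref{holder} shows that the deterministic density is always $1/3$-H\"older away from zero. Theorem \ref{local} treats arbitrary bounded entries, including discrete ones. It reaches the scale of \cite{VW,DZ} with no lower bound on the variances, although its error term is not optimal. As a consequence, the global law of \cite{Zhu} is also a local law (Corollary \ref{graphonlaw}).

None of the proofs needs a stability estimate near the real axis. We use the balanced polar decomposition and the $L^2$ bound of \cite{AEKqve,AEKmde}. Interpolation between a random matrix and its deterministic equivalent appears in \cite{vSW,BBvH}. Our treatment of the unstable directions borrows inf-convolution from the theory of viscosity solutions and mean field control \cite{CIL,DDJ}, and the idea of walking in a subspace of small codimension from discrepancy theory \cite{LM}.

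Section \ref{pre} collects notation and known facts. The main theorems are stated and proved in Section \ref{main}. Section \ref{graphs} applies them to graphon limits and sparse $W$-random graphs, and Section \ref{gram} to Gram matrices.

\section{Preliminary}\label{pre}

\subsection{Random Matrix Theory}
Throughout, $n\ge2$, $z\in\C^+$ and $\eta=\Im z$. The Stieltjes transform of a probability measure $\nu$ is $m_\nu(z)=\int(x-z)^{-1}d\nu(x)$; the sign is opposite to that in \cite{Zhu}. For a Hermitian $n\times n$ matrix $X$, put $m_X(z)=\frac1n\tr(X-z)^{-1}$, and let $N_X(E)$ be the number of eigenvalues in $(-\infty,E]$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms. The space $M_n(\C)$ carries the Hilbert--Schmidt inner product, and norms of linear maps on it refer to this Hilbert space structure.

Let $H,V_1,\dots,V_d$ be Hermitian, let $u_1,\dots,u_d\ge0$, and set $\cS_u[B]=\sum_ku_kV_kBV_k$. The \textit{matrix Dyson equation}
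\begin{equation}\label{MDE}
G^{-1}=H-z-\cS_u[G],\qquad \Im G>0,
\end{equation}
has a unique solution. This solution is holomorphic in $z$ and satisfies $\|G\|\le1/\eta$, and $\frac1n\tr G$ is the Stieltjes transform of a compactly supported probability measure \cite{HRS,AEKmde}. If $H=0$, the second moment of that measure is $\frac1n\tr\cS_u[I]$. The next lemma is a form of the balanced polar decomposition of \cite{AEKmde}.

\begin{lemma}\label{polar}
We can write $G=Q^{1/2}UQ^{1/2}$ with $Q>0$ and $U$ unitary. Set
\[
B_k=\sqrt{u_k}\,Q^{1/2}V_kQ^{1/2},\qquad \cF[B]=\sum_kB_kBB_k .
\]
Then $\cF$ is self-adjoint, $\|\cF\|<1$, and
\begin{equation}\label{Ueq}
U^*=Q^{1/2}(H-z)Q^{1/2}-\cF[U].
\end{equation}
If $H=0$, then $\|G\|_2\le2\sqrt n/|z|$.
\end{lemma}

\begin{proof}
With $P=\Im G$ and $T=P^{-1/2}(\Re G)P^{-1/2}$ we have $G=YU_0Y^*$, where $Y=P^{1/2}(T^2+1)^{1/4}$ and $U_0=(T+i)(T^2+1)^{-1/2}$. Write $Y=Q^{1/2}O$ with $O$ unitary, and put $U=OU_0O^*$. Then \eqref{MDE} becomes \eqref{Ueq}.

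The imaginary part of \eqref{Ueq} is $\cF[\Im U]=\Im U-\eta Q$. Hence $\cF[\Im U]\le(1-c)\Im U$ for some $c>0$. Since $\Im U>0$ and $\cF$ preserves positivity, the powers of $\cF$ tend to zero. As $\cF$ is self-adjoint, $\|\cF\|<1$.

Multiplying \eqref{Ueq} by $Q$ and taking the trace gives
\begin{equation}\label{Qbound}
|z|\tr Q^2\le|\tr HQ^2|+2\sqrt n\,\|Q\|_2 .
\end{equation}
The last claim follows because $\|G\|_2^2=\tr(UQU^*Q)\le\tr Q^2$.
\end{proof}

Given a symmetric matrix $S_n=(s_{ij})$ with nonnegative entries, let $\bm(z)\in(\C^+)^n$ be the unique solution of the \textit{quadratic vector equation}
\begin{equation}\label{QVE}
-\frac1{\bm_i}=z+\frac1n\sum_js_{ij}\bm_j,\qquad 1\le i\le n.
\end{equation}
Let $\mu_n$ be the probability measure with Stieltjes transform $\av{\bm}$, where $\av x=\frac1n\sum_i x_i$. The matrix $\diag(\bm)$ solves \eqref{MDE} with $H=0$ when the $V_k$ are suitable multiples of $e_ie_j^*+e_je_i^*$. Lemma \ref{polar} therefore recovers the following bound from \cite{AEKqve}:
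\begin{equation}\label{L2}
\av{|\bm|}\le\av{|\bm|^2}^{1/2}\le2/|z|.
\end{equation}

\subsection{Graphon Theory}
The graphon $W_n$ of $S_n$ is the function on $[0,1]^2$ equal to $s_{ij}$ on the $(i,j)$-th square of side $1/n$. The homomorphism density of a tree $T$ in a graphon $W$ is $t(T,W)=\int\prod_{ab\in E(T)}W(x_a,x_b)\,dx$.

By \cite[Theorem 3.4]{Zhu}, the odd moments of $\mu_n$ vanish, and its $2k$-th moment is the sum of $t(T,W_n)$ over the rooted planar trees with $k$ edges. Suppose that the $s_{ij}$ are uniformly bounded and that $t(T,W_n)$ converges for every tree, as happens when $W_n$ converges in the cut metric. Then $\mu_n$ has a weak limit $\mu_\infty$, which is the limiting spectral distribution of \cite[Theorem 3.2]{Zhu}.

\subsection{Probabilistic Tools}
\begin{definition}
Let $\kappa\ge1$. A real random variable with mean $0$ and variance $1$ is \textit{$\kappa$-regular} if it has the law of $\varphi(\gamma)$, where $\gamma$ is a standard Gaussian and $\kappa^{-1}\le\frac{\varphi(x)-\varphi(y)}{x-y}\le\kappa$ for all $x\ne y$.
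\end{definition}

After normalization this includes every law with a positive $C^1$ density $p$ such that $-(\log p)'(x)\asymp x$ for large $|x|$, as one sees by comparing hazard rates. An example is any bounded variable plus an arbitrarily small independent Gaussian.

We use Gaussian concentration and Dudley's entropy integral \cite{BLM}, and the following two results.
\begin{itemize}
\item (Talagrand \cite{Tal}.) If $x\in\C^n$ has independent coordinates bounded by $\sigma$, then a convex $1$-Lipschitz function of $x$ is within $C\sigma\sqrt t$ of its median with probability at least $1-4e^{-t}$.
\item (Warren \cite{War}.) If $\ell\ge N$, then $\ell$ real polynomials of degree at most $2$ in $N$ variables realize at most $(8e\ell/N)^N$ sign patterns in $\{\pm1\}^\ell$.
\end{itemize}

\section{Main Results for General Wigner-type Matrices}\label{main}

\subsection{Set-up and Main Results}
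Let $A_n=(a_{ij})$ be an $n\times n$ Hermitian matrix whose entries on and above the diagonal are independent, with $\E a_{ij}=0$ and $\E|a_{ij}|^2=s_{ij}$. Put $M_n=A_n/\sqrt n$ and $s_*=\max_{ij}s_{ij}$, and let $\mu_n$ be defined by \eqref{QVE}. Any of the variances may vanish, and $s_*$ may depend on $n$.

\begin{theorem}\label{rigid}
Suppose that the variables $\Re a_{ij}$, $\Im a_{ij}$, $i\le j$, are independent, and that each is a deterministic multiple, possibly zero, of a $\kappa$-regular variable. For every $\beta>0$ there is $C=C(\kappa,\beta)$ such that, with probability at least $1-n^{-\beta}$,
\begin{align*}
\bigl|N_{M_n}(E)-n\mu_n((-\infty,E])\bigr|&\le C\Bigl(1+\frac{s_*}{E^2}\Bigr)\log n&&\text{for all }E\ne0,\\
|m_{M_n}(z)-m_{\mu_n}(z)|&\le C\Bigl(1+\frac{s_*}{|z|^2}\Bigr)\frac{\log n}{n\eta}&&\text{for all }z\in\C^+.
\end{align*}
\end{theorem}

In particular, let $s_*\le1$, and order the eigenvalues increasingly. Then every $\lambda_i$ with $|\lambda_i|\ge\delta$ lies between the quantiles of $\mu_n$ of orders $(i\pm C_\delta\log n)/n$.

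\begin{rmk}
The GUE shows that the logarithm is needed \cite{CFLW}. For the factor $s_*/E^2$, put real Gaussian entries of variance $s_*$ on the edges of $\lfloor n/(\ell+1)\rfloor$ disjoint stars with $\ell$ leaves. Solving \eqref{QVE} shows that the support of $\mu_n$ ends at $E=\sqrt{s_*/n}\,(\sqrt\ell+1)$. The largest eigenvalue of each star is $\sqrt{s_*/n}$ times a $\chi_\ell$ variable, so it exceeds $E$ with probability bounded below. The deviation at $E$ thus has order $n/\ell\asymp s_*/E^2$.
\end{rmk}

A centered Gaussian Hermitian matrix can be written as $X=\sum_{k=1}^d\gamma_kV_k$, with independent standard Gaussians $\gamma_k$ and Hermitian $V_k$. The norm of its covariance operator is
\begin{equation}\label{v}
v^2=\sup_{\|B\|_2\le1}\sum_k|\tr V_kB|^2 .
\end{equation}
Let $\mu$ be the measure given by \eqref{MDE} with $H=0$ and all $u_k=1$. It is the spectral distribution of the free model of \cite{BBvH}.

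\begin{theorem}\label{gauss}
Let $X$ be any centered Gaussian Hermitian $n\times n$ matrix. For every $\beta>0$ there is $C=C(\beta)$ such that, with probability at least $1-n^{-\beta}$, for all $E\neq0$ and $z\in\C^+$,
\[
\bigl|N_X(E)-n\mu((-\infty,E])\bigr|\le C\Bigl(1+\frac{nv^2}{E^2}\Bigr)^2\log n,\qquad
|m_X(z)-m_\mu(z)|\le C\Bigl(1+\frac{nv^2}{|z|^2}\Bigr)^2\frac{\log n}{n\eta}.
\]
\end{theorem}

The next result is deterministic.

\begin{theorem}\label{holder}
There is a universal constant $C$ such that, for every variance profile,
\begin{equation}\label{mprime}
\av{|\bm'(z)|}\le C|z|^{-4/3}\eta^{-2/3},\qquad z\in\C^+ .
\end{equation}
On $\R\setminus\{0\}$ the measure $\mu_n$ has a density $\rho_n$ with
\begin{equation}\label{rhobounds}
\rho_n(x)\le\frac2{\pi|x|},\qquad|\rho_n(x)-\rho_n(y)|\le\frac{C|x-y|^{1/3}}{\min(|x|,|y|)^{4/3}}.
\end{equation}
\end{theorem}

The exponent $1/3$ is attained at cusps \cite{AEKqve}. The origin must be excluded, since $\mu_n$ can have an atom or an unbounded density there \cite{KR}.

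\begin{theorem}\label{local}
Suppose that $|a_{ij}|\le K$ for some $K\ge1$, and that $\frac1n\sum_js_{ij}\le C_0$ for all $i$. Put $q=K^2\log n/n$. For all $\beta,\delta>0$ there is $C=C(\beta,\delta,C_0)$ such that, with probability at least $1-n^{-\beta}$,
\[
|m_{M_n}(z)-m_{\mu_n}(z)|\le C(q/\eta)^{1/44}\qquad\text{whenever }\delta\le|\Re z|\le\delta^{-1}\text{ and }q\le\eta\le1 .
\]
\end{theorem}

\begin{rmk}
Theorem \ref{rigid} does not cover nonzero entries with atoms. For those we obtain the scale in Theorem \ref{local}, but we do not prove optimal rigidity.
\end{rmk}

Here are the ideas of the proofs. For Theorems \ref{rigid} and \ref{gauss} we reveal the matrix along a Brownian motion, and use \eqref{MDE} to predict the number of eigenvalues below $E$ from what has been revealed. A simple pseudorandom property of the revealed part bounds the gradient of this prediction. Its Hessian can be very large, but only in a few directions. We suppress the Brownian motion in those directions, and the gradient bound shows that this costs little.

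For Theorems \ref{holder} and \ref{local} we show that any holomorphic approximate solution of \eqref{QVE} with values in $(\C^+)^n$ has a derivative much smaller than the Schwarz--Pick bound. The resolvent is then almost constant between local and global scales, so the global law implies the local one.

\subsection{Proof of Theorems \ref{rigid} and \ref{gauss}}
We treat both theorems together. Let $X=\sum_{k=1}^d\xi_kV_k$ with independent $\kappa$-regular variables $\xi_k=\varphi_k(\gamma_k)$, and define $v$ and $\mu$ as above. We assume one of the following.
\begin{enumerate}
\item[(I)] Every $V_k$ has rank at most $2$. In this case $D(z)=1+nv^2/|z|^2$.
\item[(II)] Every $\varphi_k$ is the identity. In this case $D(z)=(1+nv^2/|z|^2)^2$.
\end{enumerate}
The matrix $M_n$ of Theorem \ref{rigid} falls under (I), with $V_k$ multiples of $e_ie_j^*+e_je_i^*$ and $\sqrt{-1}\,(e_ie_j^*-e_je_i^*)$. These matrices are orthogonal, so $v^2\le2s_*/n$. Moreover $\mu=\mu_n$, because $\diag(\bm)$ solves \eqref{MDE}.

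By scaling we take $v=1$. Applying \eqref{v} to the matrix units gives
\begin{equation}\label{total}
\sum_k\|V_k\|_2^2\le n^2 .
\end{equation}
Constants in this subsection depend only on $\kappa$ and $\beta$, unless stated otherwise.

Fix $z$. For $h\in\R^d$ and $u\in[0,\infty)^d$, let $G$ solve \eqref{MDE} with $H=\sum h_kV_k$. Using the principal logarithm, define
\[
\Phi=\tr\log\bigl(H-z-\cS_u[G]\bigr)+\tfrac12\tr G\cS_u[G].
\]
Since $\|\cF\|<1$, the linearization of \eqref{MDE} is invertible (see \eqref{lin} below), so $G$ and $\Phi$ are smooth in $(h,u)$. The expression for $\Phi$ is stationary in $G$ at the solution. Hence
\begin{equation}\label{first}
\partial_{h_k}\Phi=\tr V_kG,\qquad\partial_{u_k}\Phi=-\tfrac12\tr(V_kG)^2,\qquad\partial_z\Phi=-\tr G .
\end{equation}
The last identity and the behavior as $z\to i\infty$ give $\Phi=n\int\log(x-z)\,d\nu(x)$, where $m_\nu=\frac1n\tr G$. Thus
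\begin{equation}\label{chi}
-\frac1\pi\Im\Phi=n\int\chi_z\,d\nu\in[0,n],\qquad\chi_z(x):=\frac12-\frac1\pi\arctan\frac{x-\Re z}{\eta}.
\end{equation}

For $w\in\R^d$ and $0<r\le1$ we substitute
\[
h_k=\E\varphi_k(w_k+\sqrt r\gamma),\qquad u_k=\operatorname{Var}\varphi_k(w_k+\sqrt r\gamma),
\]
and set $f(w,r)=-\frac1\pi\Im\Phi$. Let primes denote $\partial_{w_k}$. Then
\begin{equation}\label{hu}
\kappa^{-2}r\le u_k\le\kappa^2r,\quad|h_k'|\le\kappa,\quad|h_k''|\le Cr^{-1/2},\quad|u_k'|\le Cr^{1/2},\quad|u_k''|\le C.
\end{equation}
To see this, write $u_k=\frac12\E(\varphi_k(w_k+\sqrt r\gamma)-\varphi_k(w_k+\sqrt r\tilde\gamma))^2$ with an independent copy $\tilde\gamma$. Each derivative placed on the Gaussian density costs a factor $r^{-1/2}$. Since $h_k$ and $u_k+h_k^2$ solve the heat equation, we also have
\begin{equation}\label{heat}
-\partial_rh_k+\tfrac12h_k''=0,\qquad-\partial_ru_k+\tfrac12u_k''=-(h_k')^2 .
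\end{equation}

The first lemma controls the derivatives of $f$ by the single quantity
\[
\Lambda=\Lambda(w,r):=\kappa^2r\tr Q^2 .
\]

\begin{lemma}\label{hessian}
At every $(w,r)$ we have $|\nabla f|^2\le C\Lambda/r$. Moreover, there is an orthogonal projection $\Pi$ on $\R^d$ of rank at most $8\Lambda$ such that
\[
\bigl|-\partial_rf+\tfrac12\tr\bigl((1-\Pi)\nabla^2f\bigr)\bigr|\le C\Lambda/r .
\]
\end{lemma}

\begin{proof}
It suffices to prove the bounds for $\Phi$. Let $\Gamma_{kl}=\tr B_kB_l$. Since $\cF$ is represented by $\sum_k B_k\otimes B_k^T$, we have $\|\cF\|_2=\|\Gamma\|_2$. By \eqref{v} and \eqref{hu},
\[
\|\Gamma\|_2^2=\sum_{k,l}u_k|\tr V_kQ^{1/2}B_lQ^{1/2}|^2\le\kappa^2r\sum_l\tr(B_lQ)^2=\kappa^2r\tr Q\cF[Q]\le\Lambda .
\]
Similarly, $\sum_k|\tr B_kU|^2=\sum_ku_k|\tr V_kG|^2\le\kappa^2r\|G\|_2^2\le\Lambda$. We record
\begin{equation}\label{three}
\|\cF\|_2^2=\|\Gamma\|_2^2\le\Lambda,\qquad\sum_k\|B_k\|_2^4\le\Lambda,\qquad\sum_k|\tr B_kU|^2\le\Lambda .
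\end{equation}

\emph{The gradient.} Put $a_k=h_k'/\sqrt{u_k}$ and $b_k=u_k'/u_k$, which are both $O(r^{-1/2})$. By \eqref{first},
\[
\partial_{w_k}\Phi=a_k\tr B_kU-\tfrac12b_k\tr(B_kU)^2 .
\]
The first claim follows from \eqref{three}.

\emph{The Hessian.} Let $Z_k=a_kB_k-b_kB_kUB_k$, and let $\cU$ be the unitary map $B\mapsto UBU$. Write $\partial_{w_l}G=Q^{1/2}Y_lQ^{1/2}$. Differentiating \eqref{MDE} gives $-U^*Y_lU^*=Z_l-\cF[Y_l]$, that is,
\begin{equation}\label{lin}
(1-\cU\cF)Y_l=-\cU Z_l .
\end{equation}
Differentiating \eqref{first} gives $\partial_{w_k}\partial_{w_l}\Phi=\delta_{kl}c_k+\tr Z_kY_l$, where
\[
c_k=h_k''\,\partial_{h_k}\Phi+u_k''\,\partial_{u_k}\Phi=\frac{h_k''}{\sqrt{u_k}}\tr B_kU-\frac{u_k''}{2u_k}\tr(B_kU)^2 .
\]
By \eqref{hu} and \eqref{three}, $\sum_k|c_k|^2\le C\Lambda/r^2$.

Define $\cZ:\C^d\to M_n(\C)$ by $\cZ e_k=Z_k$. Let $\cZ'B=(\tr Z_kB)_k$ be its transpose, which has the same singular values. Then
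\[
\nabla^2\Phi=\diag(c)-\cZ'(1-\cU\cF)^{-1}\cU\cZ .
\]
Split $\cZ=\cZ_1+\cZ_2$ according to the two terms of $Z_k$. We have $\cZ_1^*\cZ_1=(a_k\Gamma_{kl}a_l)$, so \eqref{three} yields
\begin{equation}\label{Z}
\|\cZ_1\|_4^2\le C\sqrt\Lambda/r,\qquad\|\cZ_2\|_2^2\le C\Lambda/r .
\end{equation}

\emph{Removing the unstable directions.} Write $\cF=\cF_0+\cF_1$, where $\cF_1$ is the spectral part with eigenvalues of modulus greater than $1/2$. By \eqref{three}, $\rank\cF_1\le4\Lambda$. Put
\[
\cR=(1-\cU\cF_0)^{-1}\cU=\cU+\cK,\qquad\cK=\cU\cF_0\cR .
\]
Then $\|\cR\|\le2$ and $\|\cK\|\le1$, so $\|\cK\|_4^4\le\|\cK\|_2^2\le4\Lambda$. The subspace $\{y\in\R^d:\cF_1\cR\cZ y=0\}$ has real codimension at most $8\Lambda$. Let $\Pi$ be the projection onto its orthogonal complement. For $y$ in this subspace, $(1-\cU\cF)\cR\cZ y=\cU\cZ y$. Therefore
\[
\nabla^2\Phi\,(1-\Pi)=\bigl(\diag(c)-\cZ'\cU\cZ-\cZ'\cK\cZ\bigr)(1-\Pi).
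\]
By H\"older's inequality for Schatten norms and \eqref{Z}, each of the following quantities is at most $C\Lambda/r$:
\begin{align*}
\|\cZ'\cK\cZ\|_1&\le\|\cZ_1\|_4^2\|\cK\|_2+2\|\cZ_1\|_4\|\cK\|_4\|\cZ_2\|_2+\|\cZ_2\|_2^2,\\
|\tr\Pi\cZ'\cU\cZ|&\le\|\cZ\Pi\|_2^2\le2\|\Pi\|_2\|\cZ_1\|_4^2+2\|\cZ_2\|_2^2,\\
|\tr\Pi\diag(c)|&\le\|\Pi\|_2\|\diag(c)\|_2 .
\end{align*}
It remains to bound $-\partial_r\Phi+\frac12\sum_kc_k-\frac12\sum_k\tr(Z_kU)^2$.

\emph{The cancellation.} By \eqref{first} and \eqref{heat}, $-\partial_r\Phi+\frac12\sum_kc_k=\frac12\sum_ka_k^2\tr(B_kU)^2$. So the remaining quantity equals
\[
\sum_k\Bigl(a_kb_k\tr(B_kU)^3-\tfrac12b_k^2\tr(B_kU)^4\Bigr).
\]
In case (II) it vanishes, because $b_k=0$. In case (I) the matrix $B_kU$ has at most two nonzero eigenvalues $x,y$, and $|x|^2+|y|^2\le\|B_k\|_2^2$. The factorization $x^3+y^3=(x+y)(x^2-xy+y^2)$ gives $|\tr(B_kU)^3|\le\frac32|\tr B_kU|\,\|B_k\|_2^2$. By Cauchy--Schwarz and \eqref{three}, the sum is at most $C\Lambda/r$ in modulus.
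\end{proof}

Next we bound $\Lambda$. For $x\in\C^n$ put $\alpha(x)=(x^*V_kx)_k\in\R^d$, and define the seminorm
\[
|h|_*=\sup_{\alpha(x)\ne0}\frac{|h\cdot\alpha(x)|}{|\alpha(x)|},\qquad h\in\R^d .
\]
It is at most the Euclidean norm $|h|$.

\begin{lemma}\label{width}
$\E\exp(\sqrt n\,|\xi|_*)\le e^{Cn}$.
\end{lemma}

\begin{proof}
We use the packing argument of Dudley \cite{Dud}. Take $P$ unit vectors of the form $\alpha(x)/|\alpha(x)|$ at mutual distances at least $\varepsilon$, where $\varepsilon\le1$. A Gaussian hyperplane separates a given pair with probability at least $\varepsilon/\pi$. By a union bound, there are $\ell=2n+\lceil2\pi\varepsilon^{-1}\log P\rceil$ hyperplanes that contain none of the vectors and separate all pairs.

Each hyperplane defines a quadratic polynomial in $x\in\C^n=\R^{2n}$. Warren's theorem gives $P\le(4e\ell/n)^{2n}$, and so $\log P\le Cn\log(2/\varepsilon)$. For $y\in\R^d$, the variable $\xi\cdot y$ is a centered $\kappa|y|$-Lipschitz function of $(\gamma_k)$, hence subgaussian. The entropy integral gives $\E|\xi|_*\le C\sqrt n$. Since $|\xi|_*$ is a $\kappa$-Lipschitz function of $(\gamma_k)$, Gaussian concentration finishes the proof.
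\end{proof}

\begin{lemma}\label{apriori}
If $|h(w,r)|_*\le L\sqrt n$ with $L\ge1$, then $\Lambda(w,r)\le C(\kappa,L)D(z)$.
\end{lemma}

\begin{proof}
Put $R=Q^2$ and $T=\tr R$. By \eqref{hu} and Lemma \ref{polar},
\begin{equation}\label{RR}
\sum_k\tr(V_kR)^2\le\frac{\kappa^2}r\tr Q\cF[Q]\le\frac{\kappa^2T}r .
\end{equation}
Let $x$ be a circularly symmetric complex Gaussian vector with covariance $R$. Then
\begin{equation}\label{HR}
|\tr HR|=|\E\,h\cdot\alpha(x)|\le L\sqrt n\,\Bigl(\sum_k(\tr V_kR)^2+\sum_k\tr(V_kR)^2\Bigr)^{1/2}.
\end{equation}

In case (I), the Hermitian matrix $R^{1/2}V_kR^{1/2}$ has rank at most $2$, so $(\tr V_kR)^2\le2\tr(V_kR)^2$. Now \eqref{Qbound}, \eqref{RR} and \eqref{HR} give $|z|T\le C\sqrt{nT/r}$. Thus $rT\le Cn/|z|^2$.

In case (II), let $j=\lceil4L^2n/|z|^2\rceil$. Write $R=R_1+R_2$, where $R_1$ carries the $j$ largest eigenvalues of $R$, or all of them if $j\ge n$. Then
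\[
(\tr V_kR_1)^2\le j\tr(V_kR_1)^2\le j\tr(V_kR)^2,\qquad\sum_k(\tr V_kR_2)^2\le\|R_2\|_2^2\le T^2/j .
\]
Hence $|z|T\le C\sqrt{njT/r}+|z|T/2$, and $rT\le Cjn/|z|^2$.
\end{proof}

The following lemma is a substitute for It\^o's formula. It assumes nothing about the size of the Hessian on the range of $\Pi$.

\begin{lemma}\label{steer}
Let $f:\R^d\times(0,1]\to[0,n]$ be smooth, let $D>0$, and let $\mathcal G\subset\R^d\times(0,1]$ be relatively closed. Suppose that, whenever $(w,r)\in\mathcal G$ and $|y-w|\le\sqrt n$, there is an orthogonal projection $\Pi$ such that at the point $(y,r)$
\[
|\nabla f|^2\le D/r,\qquad\rank\Pi\le D,\qquad\bigl|-\partial_rf+\tfrac12\tr((1-\Pi)\nabla^2f)\bigr|\le D/r .
\]
Let $w_t$ be a standard Brownian motion in $\R^d$, let $0<r_0<1$, and let $\Omega$ be the event that $(w_t,1-t)\in\mathcal G$ for all $t\le1-r_0$. Then for all $\lambda>0$,
\[
\PP\bigl(\Omega,\ |f(w_{1-r_0},r_0)-f(0,1)|>3D\log(1/r_0)+D+\lambda\bigr)\le2e^{-\lambda}.
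\]
\end{lemma}

\begin{proof}
Consider the inf-convolution
\[
F(w,r)=\min_y\Bigl\{f(y,r)+\frac{|w-y|^2}r\Bigr\}\in[0,n].
\]
Fix $(w,r)\in\mathcal G$ and a minimizer $y$. Then $|w-y|\le\sqrt n$ and $\nabla f(y,r)=2(w-y)/r$. The gradient bound at $y$, and along the segment from $y$ to $w$, gives
\begin{equation}\label{close}
|w-y|^2\le Dr/4,\qquad f(w,r)-D/4\le F(w,r)\le f(w,r).
\end{equation}

Let $\Pi$ be the projection at $(y,r)$, and let $\zeta$ be a centered Gaussian vector with covariance $\varepsilon I$. Use $y+(1-\Pi)\zeta$ as a competitor in the definition of $F(w+\zeta,r-\varepsilon)$. The new penalty is $|w-y+\Pi\zeta|^2/(r-\varepsilon)$. For $|\zeta|\le1$, Taylor's formula gives
\begin{align*}
F(w+\zeta,r-\varepsilon)-F(w,r)\le{}&\nabla f\cdot\zeta+\tfrac12(1-\Pi)\zeta\cdot\nabla^2f\,(1-\Pi)\zeta-\varepsilon\partial_rf\\
&+\frac{|\Pi\zeta|^2}r+\frac{\varepsilon|w-y|^2}{r^2}+O(|\zeta|^3+\varepsilon^{3/2}),
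\end{align*}
with all derivatives taken at $(y,r)$. Exponentiate and take expectations. Since $F$ is bounded, the event $|\zeta|>1$ is negligible. We obtain
\[
\E\,e^{F(w+\zeta,r-\varepsilon)-F(w,r)}\le1+\Bigl(\frac12+1+1+\frac14\Bigr)\frac{D\varepsilon}r+O(\varepsilon^{3/2}).
\]
The implied constant is uniform for $|w|\le w_*$ and $r-\varepsilon\ge r_0$. It may depend on $f$, $d$, $w_*$ and $r_0$.

Iterate this bound along a partition of $[0,1-r_0]$ with mesh $\varepsilon$, discarding a path as soon as it is found outside $\mathcal G\cap\{|w|\le w_*\}$. Let $\varepsilon\to0$ and then $w_*\to\infty$. This gives
\[
\E\bigl[e^{F(w_{1-r_0},r_0)}\mathbf 1_\Omega\bigr]\le r_0^{-3D}e^{f(0,1)} .
\]
Markov's inequality and \eqref{close} bound the upper tail. For the lower tail, apply the same argument to $n-f$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{rigid} and \ref{gauss}]
Put $\Delta(E)=N_X(E)-n\mu((-\infty,E])$. Its Poisson extension to $\C^+$ is
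\[
\Delta(z)=\tr\chi_z(X)-n\int\chi_z\,d\mu ,
\]
and $|\Delta|\le n$ everywhere.

\emph{Step 1: a fixed $z$ with $\eta\ge n^{-3}$.} Realize $(\gamma_k)$ as the value at time $1$ of a Brownian motion $w_t$. Then $h(w_t,1-t)$ is a martingale ending at $\xi$. By Lemma \ref{width} and Doob's inequality, for a large constant $L$ the path $(w_t,1-t)$ stays in $\mathcal G=\{|h(w,r)|_*\le L\sqrt n\}$ with probability at least $1-n^{-\beta}$.

If $(w,r)\in\mathcal G$ and $|y-w|\le\sqrt n$, then $|h(y,r)|_*\le(L+\kappa)\sqrt n$. By Lemmas \ref{hessian} and \ref{apriori}, the hypotheses of Lemma \ref{steer} hold with $D=CD(z)$. Take $r_0=n^{-\beta-10}$. With probability at least $1-3n^{-\beta}$,
\[
|f(w_{1-r_0},r_0)-f(0,1)|\le CD(z)\log n .
\]

By \eqref{chi}, $f(0,1)=n\int\chi_z\,d\mu$. Let $H=\sum_kh_k(w_{1-r_0},r_0)V_k$. Decreasing $u$ to zero and using \eqref{first} and \eqref{total}, we get
\[
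|f(w_{1-r_0},r_0)-\tr\chi_z(H)|\le\kappa^2r_0n^2/\eta^2\le\kappa^2 .
\]
The Hoffman--Wielandt inequality gives $|\tr\chi_z(H)-\tr\chi_z(X)|\le\sqrt n\|X-H\|_2/\eta$. Since $\E\|X-H\|_2^2\le\kappa^2r_0n^2$, this exceeds $\kappa$ with probability at most $n^{-\beta}$. Thus, with probability at least $1-4n^{-\beta}$,
\begin{equation}\label{Delta}
|\Delta(z)|\le CD(z)\log n .
\end{equation}

\emph{Step 2: the counting function.} We have $|\nabla\Delta(z)|\le Cn/\eta$, and $\beta$ is arbitrary. A union bound over a grid of polynomial size shows that, with probability at least $1-n^{-\beta}$, \eqref{Delta} holds throughout $\mathcal D=\{\eta\ge n^{-3},\ |z|\le10n^2\}$. We work on this event.

Let $4\le|E|\le4n$ and $z_\pm=E\pm n^{-1}+in^{-3}$. Then
\[
\mathbf 1_{(-\infty,E]}-n^{-2}\le\chi_{z_+}\le\mathbf 1_{(-\infty,E+2/n]}+n^{-2},
\]
and there are similar bounds for $z_-$. By Lemma \ref{polar}, $|m_\mu(z)|\le2/|z|$, so $\mu$ has density at most $1$ on $\{|x|\ge1\}$. Hence $\Delta(z_-)-C\le\Delta(E)\le\Delta(z_+)+C$, and
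\begin{equation}\label{DeltaE}
|\Delta(E)|\le CD(E)\log n .
\end{equation}
For $0<|E|<4$ this is trivial, because $D(E)\ge n/16$. By \eqref{total}, the second moment of $\mu$ is at most $n$, so $n\mu(\{|x|\ge4n\})\le1$. Monotonicity of $N_X$ then extends \eqref{DeltaE} to $|E|>4n$.

\emph{Step 3: the Stieltjes transform.} We check that \eqref{Delta} also holds outside $\mathcal D$. We may assume $|z|\ge4$. In the Poisson integral for $\Delta(z)$, the range $|E|\ge|z|/2$ contributes at most $CD(z)\log n$, by \eqref{DeltaE}. The rest contributes at most $C\eta|z|^{-2}\int_{|E|<|z|/2}|\Delta(E)|\,dE$. If $\eta<n^{-3}$, this is $O(1)$. If $|z|>10n^2$, the integral is at most $2n^2+C|z|\log n$, and the contribution is $O(\log n)$.

Finally, $n|m_X(z)-m_\mu(z)|=\pi|\nabla\Delta(z)|$. The gradient estimate for harmonic functions, on the disc of radius $\eta/2$ about $z$, bounds this by $CD(z)\log n/\eta$.
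\end{proof}

\subsection{Proof of Theorem \ref{holder}}
From now on $S=S_n/n$, and products and absolute values of vectors are taken entrywise. We state the key estimate for approximate solutions, since it also drives the proof of Theorem \ref{local}.

\begin{lemma}\label{deriv}
Let $g:\C^+\to(\C^+)^n$ be holomorphic, and put $e=1+zg+g\,Sg$. At a point $z$, let $J=\eta\av{|g'|}$ and $\varepsilon=\av{|e|}+\eta\av{|e'|}$. Then for all $0<\tau\le1$,
\[
|z|J\le(\eta+\tau|z|)\av{|g|}+\frac{6\varepsilon+2\sqrt{\eta J+2\varepsilon}}\tau .
\]
\end{lemma}

\begin{proof}
Let $\theta_i=\arg g_i$, $p_i=\sin\theta_i$ and $y_i=\eta g_i'/g_i$. The Schwarz--Pick lemma says that $|y_i|\le p_i\le1$. Put $L_{ij}=g_iS_{ij}g_j$ and $F_{ij}=|L_{ij}|$. Differentiate the definition of $e$, and take the imaginary part of the identity $(e-1)/g=z+Sg$. This gives
\begin{equation}\label{two}
(1-L)y=\eta g+ye-\eta e',\qquad Fp\le p+|e| .
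\end{equation}

For a real vector $x$ we have the identity
\[
\sum_ix_i^2-\sum_{i,j}(\Re L_{ij})x_ix_j=\sum_i(p-Fp)_i\frac{x_i^2}{p_i}+\frac12\sum_{i,j}F_{ij}p_ip_j\Bigl|\frac{x_i}{p_i}\frac{g_i}{|g_i|}-\frac{x_j}{p_j}\frac{\overline{g_j}}{|g_j|}\Bigr|^2 .
\]
The number inside the last modulus has imaginary part $x_i+x_j$. Apply the identity to $\Re y$ and $\Im y$, and add. Since $L$ is symmetric, the left sides add up to $\Re\,y^*(1-L)y$. By \eqref{two},
\begin{equation}\label{energy}
\mathcal E:=\frac1{2n}\sum_{i,j}F_{ij}p_ip_j|y_i+y_j|^2\le\frac1n\Re\,y^*(1-L)y+\av{|e|}\le\eta J+2\varepsilon .
\end{equation}

Next, $e_i-zg_i=1+\sum_jL_{ij}$. Hence $(e_i-zg_i)y_i=((1-L)y)_i+\sum_jL_{ij}(y_i+y_j)$, and
\begin{equation}\label{point}
|z|\eta|g_i'|\le\eta|g_i|+2|e_i|+\eta|e_i'|+\sum_jF_{ij}|y_i+y_j| .
\end{equation}
For indices with $p_i<\tau$ we use instead the bound $\eta|g_i'|\le\tau|g_i|$. It remains to sum the last term of \eqref{point} over $I=\{i:p_i\ge\tau\}$.

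Call $j$ good if $(Fp)_j\le2p_j$. For good $j$ we have
\[
\sum_{i\in I}\frac{F_{ij}}{p_ip_j}\le\frac{(Fp)_j}{\tau^2p_j}\le\frac2{\tau^2}.
\]
By Cauchy--Schwarz, the good indices contribute at most $2\sqrt{\mathcal E}/\tau$ to $\frac1n\sum_{i\in I}\sum_jF_{ij}|y_i+y_j|$. If $j$ is not good, then \eqref{two} gives $(Fp)_j\le2|e_j|$, so $\sum_{i\in I}F_{ij}|y_i+y_j|\le4|e_j|/\tau$. Together with \eqref{energy}, these bounds prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
By rescaling $S$ we may assume $|z|=1$. Apply Lemma \ref{deriv} to $g=\bm$. Here $\varepsilon=0$, and $J\le\av{|\bm|}\le2$ by \eqref{L2}. If $J>0$, the choice $\tau=J/4$ gives $J/2\le2\eta+8\sqrt{\eta/J}$. Hence $J\le C\eta^{1/3}$, which is \eqref{mprime}.

Since $\eta^{-2/3}$ is integrable at zero, $m_{\mu_n}$ extends continuously to $\R\setminus\{0\}$. There $\rho_n=\frac1\pi\Im m_{\mu_n}$, and \eqref{L2} gives the first bound in \eqref{rhobounds}. For the second, integrate \eqref{mprime} along the polygonal path with vertices $x$, $x+i|x-y|$, $y+i|x-y|$, $y$. On this path $|z|\ge\min(|x|,|y|)$.
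\end{proof}

\subsection{Proof of Theorem \ref{local}}
We need a standard bound for quadratic forms. The proof follows the argument of \cite{Ada}.

\begin{lemma}\label{quad}
Let $x\in\C^n$ have independent centered coordinates bounded by $\sigma$, and let $B$ be a normal matrix. For $t\ge1$, with probability at least $1-Ce^{-t}$,
\[
|x^*Bx-\E x^*Bx|\le C\bigl(\sigma\sqrt{t\,\E\|Bx\|^2}+t\sigma^2\|B\|\bigr).
\]
\end{lemma}

\begin{proof}
The squares of the positive and negative parts of $\Re B$ and $\Im B$ are at most $B^*B$. So we may assume $B\ge0$. We may also assume that $t$ is large.

By Talagrand's inequality, $\|Bx\|\le b:=C(\sqrt{\E\|Bx\|^2}+\sigma\sqrt t\|B\|)$ with probability at least $1-4e^{-t}$. On this event $x^*Bx$ equals $\sup_{\|By\|\le b}(2\Re y^*Bx-y^*By)$, which is a convex $2b$-Lipschitz function of $x$. Hence $x^*Bx$ is within $C\sigma b\sqrt t$ of a constant with probability at least $1-8e^{-t}$. Expanding the square gives $\operatorname{Var}(x^*Bx)\le2\sigma^2\E\|Bx\|^2$. By Chebyshev's inequality, the constant can therefore be replaced by the mean.
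\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume that $q$ is below a small constant, since otherwise the claim is trivial. Let $\sigma=K/\sqrt n$, $G=(M_n-z)^{-1}$ and $g_i=G_{ii}$. Define $\Upsilon$ by
\[
-1/g=z+Sg+\Upsilon ,
\]
so that $e=-g\Upsilon$ in the notation of Lemma \ref{deriv}.

\emph{Step 1: the approximate equation.} Let $G^{(i)}$ be the resolvent with row and column $i$ removed, extended by zeros. Let $x$ be the $i$-th column of $M_n$. By the Schur complement formula,
\[
\Upsilon_i=-(M_n)_{ii}+Y_i-\sum_jS_{ij}\frac{G_{ji}G_{ij}}{G_{ii}},\qquad Y_i=x^*G^{(i)}x-\sum_jS_{ij}G^{(i)}_{jj} .
\]
The Ward identity $GG^*=G^*G=\Im G/\eta$ bounds the last term of $\Upsilon_i$ by $\sigma^2/\eta$.

Put $\psi_i=\sum_jS_{ij}\Im G^{(i)}_{jj}$, so that $\E[\|G^{(i)}x\|^2\mid G^{(i)}]=\psi_i/\eta$. Apply Lemma \ref{quad} with $t=C\log n$ at each point of a grid of polynomial size. Both $Y_i$ and $\psi_i$ are $n^{C}$-Lipschitz in $z$. So with probability at least $1-n^{-\beta}$,
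\begin{equation}\label{Yi}
|Y_i|\le C\bigl(\sqrt{q\psi_i/\eta}+q/\eta\bigr)
\end{equation}
for all $i$ and all $z$ with $|\Re z|\le\delta^{-1}+1$ and $q/2\le\eta\le2$. We work on this event.

We have $\psi_i\le\Im x^*G^{(i)}x+|Y_i|\le1/|g_i|+|Y_i|$. Therefore \eqref{Yi} remains true with $1/|g_i|$ in place of $\psi_i$, after increasing $C$. It follows that
\begin{equation}\label{ebound}
|e_i|\le C\sqrt{q/\eta}\,(1+|g_i|).
\end{equation}

\emph{Step 2: large scales.} Let $\eta_0=q^{1/11}$ and $\eta_0\le\eta\le1$. Since $\psi_i\le C_0/\eta$, \eqref{Yi} gives $\max_i|\Upsilon_i|\le C\sqrt q/\eta\le\eta/2$. Consequently
\[
\frac{\Im g}{|g|^2}\ge\frac\eta2+S\Im g,\qquad\frac{\Im\bm}{|\bm|^2}=\eta+S\Im\bm,\qquad S\Im\bm\le\frac{C_0}\eta .
\]
Let $\Theta=\max_i|g_i-\bm_i|/\sqrt{\Im g_i\Im\bm_i}$. From $g-\bm=g\bm\,(\Upsilon+S(g-\bm))$ and Cauchy--Schwarz we get
\[
\Theta\le2\eta^{-1}\max_i|\Upsilon_i|+(1-c\eta^2)\Theta .
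\]
Hence $\max_i|g_i-\bm_i|\le\Theta/\eta\le C\sqrt q/\eta^5\le Cq^{1/22}$. This proves the theorem for $\eta\ge\eta_0$.

\emph{Step 3: small scales.} Fix $E$ with $\delta\le|E|\le\delta^{-1}$. For $z=E+i\eta$ and $q\le\eta\le1$, put
\[
b(\eta)=1+\av{|g(z)|},\qquad\omega(\eta)=\sqrt{q/\eta}+\eta .
\]
By the Schwarz--Pick lemma, $|g_i|\le3|g_i(z)|$ on the disc of radius $\eta/2$ about $z$. Thus \eqref{ebound} and Cauchy's estimate give $\varepsilon\le C\omega b$. Also $J\le b$, so $\eta J\le\omega b$. Lemma \ref{deriv} with $\tau=\min(1,\omega^{1/4})$ now yields
\[
\eta|b'(\eta)|\le J\le C\omega^{1/4}b .
\]
We have $b(1)\le2$ and $\int_q^1\omega^{1/4}\,d\eta/\eta\le C$. By Gronwall's inequality, $b\le C$ on $[q,1]$. Integrating $|m_{M_n}'|\le J/\eta$ gives, for $q\le\eta\le\eta_0$,
\[
|m_{M_n}(E+i\eta)-m_{M_n}(E+i\eta_0)|\le C\bigl((q/\eta)^{1/8}+\eta_0^{1/4}\bigr).
\]
By \eqref{mprime}, the same difference for $m_{\mu_n}$ is at most $C\eta_0^{1/3}$. Combining these bounds with Step 2 at $\eta_0$ proves the theorem, since $\eta_0^{1/4}=q^{1/44}\le(q/\eta)^{1/44}$.
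\end{proof}

\section{Graphon Limits and Sparse $W$-random Graphs}\label{graphs}

We now return to the setting of \cite{Zhu}. The assumptions on the variance profile below are those of the global law proved there.

\begin{cor}\label{graphonlaw}
Suppose that the variances $s_{ij}$ are uniformly bounded and that $t(T,W_n)$ converges for every tree $T$.
\begin{enumerate}
\item On $\R\setminus\{0\}$, the limit $\mu_\infty$ has a density $\rho$ satisfying \eqref{rhobounds}, and $\rho_n\to\rho$ locally uniformly.
\item Suppose in addition that $|a_{ij}|\le K_n$ with $K_n\ge1$, or that the entries are as in Theorem \ref{rigid} with a fixed $\kappa$. In the second case put $K_n=1$. If $\ell_n\to0$ and $n\ell_n/(K_n^2\log n)\to\infty$, then almost surely
\begin{equation}\label{lgl}
\frac{N_{M_n}(E+\ell_n)-N_{M_n}(E)}{n\ell_n}\longrightarrow\rho(E)\quad\text{locally uniformly in }E\ne0 .
\end{equation}
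\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from the weak convergence $\mu_n\to\mu_\infty$, Theorem \ref{holder} and the Arzel\`a--Ascoli theorem. For regular entries, part (2) then follows from Theorem \ref{rigid} and the Borel--Cantelli lemma.

For bounded entries take $\eta=\sqrt{q\ell_n}$, so that $q/\eta\to0$ and $\eta/\ell_n\to0$. By Theorem \ref{local}, \eqref{mprime} and part (1), almost surely $\frac1\pi\Im m_{M_n}(x+i\eta)\to\rho(x)$ locally uniformly in $x\ne0$. In particular, an interval of length $\eta$ in a fixed compact subset of $\R\setminus\{0\}$ contains $O(n\eta)$ eigenvalues.

Let $I=(E,E+\ell_n]$, and let $\phi$ be the convolution of $\mathbf 1_I$ with the Poisson kernel of width $\eta$. Then
\[
\frac1n\tr\phi(M_n)=\frac1\pi\int_I\Im m_{M_n}(x+i\eta)\,dx=\ell_n(\rho(E)+o(1)).
\]
At distance $a$ from the endpoints of $I$ we have $|\phi-\mathbf 1_I|\le C\min\{\eta/(\eta+a),\ \eta\ell_n/a^2\}$. Summing over intervals of length $\eta$ gives $\frac1n\tr|\phi-\mathbf 1_I|(M_n)=O(\eta\log(\ell_n/\eta))=o(\ell_n)$.
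\end{proof}

Let $W:[0,1]^2\to[0,1]$ be any symmetric measurable function, and let $x_1,x_2,\dots$ be independent and uniform in $[0,1]$. Given $p_n\to0$, the sparse $W$-random graph on $[n]$ joins $i\ne j$ with probability $p_nW(x_i,x_j)$, independently given the $x_i$. Let $\mathsf A_n$ be its adjacency matrix and $\bar{\mathsf A}_n=\E[\mathsf A_n\mid x_1,\dots,x_n]$. Let $\rho$ be the density on $\R\setminus\{0\}$ of the limiting spectral distribution in \cite[Theorem 5.1]{Zhu}.

\begin{cor}
If $\ell_n\to0$ and $np_n\ell_n/\log n\to\infty$, then \eqref{lgl} holds almost surely for $(\mathsf A_n-\bar{\mathsf A}_n)/\sqrt{np_n}$. If also $\ell_n^3/p_n\to\infty$, it holds for $\mathsf A_n/\sqrt{np_n}$.
\end{cor}

\begin{proof}
Condition on the $x_i$. The entries of $(\mathsf A_n-\bar{\mathsf A}_n)/\sqrt{p_n}$ are bounded by $K_n=p_n^{-1/2}$. Their variance profile converges to $W$ in the cut metric almost surely, as shown in the proof of \cite[Theorem 5.1]{Zhu}. Corollary \ref{graphonlaw} gives the first claim.

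We have $\|\bar{\mathsf A}_n/\sqrt{np_n}\|_2^2\le np_n$. For fixed small $\theta>0$, this matrix is therefore the sum of a Hermitian matrix of norm at most $\theta\ell_n$ and one of rank at most $np_n/(\theta\ell_n)^2=o(n\ell_n)$. Use Weyl's inequality, the rank inequality, and the first claim with the lengths $(1\pm2\theta)\ell_n$. Then let $\theta\to0$.
\end{proof}

\section{Random Gram Matrices}\label{gram}

The Hermitization of a rectangular matrix has a bipartite variance profile, which is never primitive. Theorem \ref{rigid} applies to it directly.

Let $X_n$ be an $m\times n$ matrix. Suppose that the real and imaginary parts of its entries are independent multiples of $\kappa$-regular variables, and that the entries have variances at most $s_*$. Put
\[
H_n=\frac1{\sqrt n}\begin{bmatrix}0&X_n\\X_n^*&0\end{bmatrix},
\]
and let $\nu_n$ be the measure that the quadratic vector equation associates with $H_n$.

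\begin{cor}
For every $\beta>0$, with probability at least $1-(m+n)^{-\beta}$, the following holds for all $x>0$. The number of eigenvalues of $\frac1nX_nX_n^*$ in $(x,\infty)$ differs from $(m+n)\,\nu_n((\sqrt x,\infty))$ by at most
\[
C(\kappa,\beta)\Bigl(1+\frac{(m+n)s_*}{nx}\Bigr)\log(m+n).
\]
\end{cor}

\begin{proof}
The eigenvalues of $\frac1nX_nX_n^*$ in $(x,\infty)$ are the squares of the eigenvalues of $H_n$ in $(\sqrt x,\infty)$. Apply Theorem \ref{rigid} in dimension $m+n$ to $\sqrt{m+n}\,H_n$, whose entries have variances at most $(m+n)s_*/n$.
\end{proof}

\end{document}
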